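# A short proof of the lower bound for periodic orbits in the thin part of strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamenstädt proved that, outside low complexity, a stratum component of complex dimension $h$ contains at least $ce^{(h-1)R}/R$ periodic Teichmüller orbits of length at most $R$ that avoid any given compact part of moduli space. We give a short proof using one square-tiled surface, a pigeonhole argument for a unipotent flow, and Brouwer's fixed point theorem. It covers more strata. A small addition shows that the growth rate is strictly larger than $h-1$.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g$ with $n$ marked points. Let $\mathcal Q$ be a component of a stratum of area one differentials on $S$. These are either abelian differentials, with $n=0$, or quadratic differentials that are not squares and have simple poles exactly at the marked points. Put $h=\dim_{\mathbb C}\mathbb R^+\mathcal Q$. The Teichmüller flow is $g_t=\operatorname{diag}(e^t,e^{-t})$.

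Let $K$ be a compact subset of the *ambient* moduli space $\mathcal H(S)$ or $\mathcal Q(S)$. For example, $K$ may consist of all area one differentials over a thick part of $\mathcal M_{g,n}$. Write $n_{\mathcal Q\setminus K}(R)$ for the number of periodic orbits of length at most $R$ contained in $\mathcal Q\setminus K$.

**Previous results.** Hamenstädt [H05] constructed periodic orbits in $\mathcal Q(S)$ avoiding any compact set. Extending work of Eskin and Mirzakhani [EM], Eskin, Mirzakhani and Rafi [EMR] proved that for each $\delta>0$ some compact $K\subset\mathcal Q$ satisfies $n_{\mathcal Q\setminus K}(R)\le e^{(h-1+\delta)R}$ for large $R$.

The best lower bound I know is the main theorem of [H23]. It is Theorem A below for quadratic differentials with $3g-3+n\ge5$ and for abelian differentials with $g\ge3$. Its proof, the only one I know, builds train track models of strata. It then uses the Kontsevich–Zorich and Lanneau classifications to find special degenerations of each component, counts periodic orbits in boundary strata, and lifts them.

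**Results.** Let $o$ be the number of singularities of odd order, poles included. We assume throughout:

$$\mathcal Q\text{ is abelian and }g\ge2,\qquad\text{or}\qquad \mathcal Q\text{ is quadratic and }2g+o\ge6.\tag{$*$}$$

Since $o\ge n$, the hypotheses of [H23] imply $(*)$.

**Theorem A.** *For every compact subset $K$ of the ambient moduli space,*
$$\liminf_{R\to\infty}Re^{-(h-1)R}\,n_{\mathcal Q\setminus K}(R)>0.$$

**Theorem B.** *For every such $K$,*
$$\liminf_{R\to\infty}\frac1R\log n_{\mathcal Q\setminus K}(R)>h-1.$$

The main contribution is the proof of Theorem A, which treats all components at once. It uses no train tracks, classification of components, boundary strata or earlier orbit counts. It does not even use ergodicity of the flow. It also covers cases excluded in [H23], such as $\mathcal H(2)$ and $\mathcal H(1,1)$. Theorem B was announced in [H23] as forthcoming work, under the hypotheses of that paper. I know of no published proof.

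The proof has three steps.

1. Thurston's multitwist construction gives one thin periodic orbit, with pseudo-Anosov map $\psi$ (§3).
2. Recurrence of the unipotent flow along a short cylinder gives on the order of $T^{h-1}$ mapping classes $f$ that look like shears of size $T$ (§5).
3. For a fixed $k$, each $\psi^kf\psi^k$ has a thin periodic orbit of length at most $\log T+O(1)$ (§§6–7).

## 2. Conventions and standard facts

In the abelian case let $Z=S$, and let $\Sigma$ be the set of zeros. In the quadratic case let $Z$ be the orientation double cover, and let $\Sigma$ be the preimage of the zeros and poles. In that case **all forms and cohomology classes are anti-invariant under the deck involution, and all homeomorphisms and isotopies commute with it.** Lengths and areas are measured on $Z$, and "area one" refers to $Z$ from now on. Cylinders are maximal open cylinders in $Z\setminus\Sigma$.

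With this convention, $V=H^1(Z,\Sigma;\mathbb R)$ has dimension $h$. The kernel $V_0$ of the pairing $\langle v,w\rangle=\int v\wedge w$ is the kernel of $V\to H^1(Z;\mathbb R)$. The pairing has rank $2g$ in the abelian case. By Riemann–Hurwitz it has rank $2g-2+o$ in the quadratic case. So $(*)$ says that **the pairing has rank at least 4**.

Let $\mathcal T$ be the space of translation structures on $(Z,\Sigma)$, with the prescribed cone angles, that represent points of $\mathbb R^+\mathcal Q$, modulo isotopy rel $\Sigma$. Let $\Gamma$ be the group of mapping classes of $(Z,\Sigma)$ that preserve the cone angles. It acts by pullback, commuting with $GL_2^+(\mathbb R)$. Let $\pi:\mathcal T\to\mathcal T/\Gamma=\mathbb R^+\mathcal Q$ be the projection.

We use the following classical facts. See [AM] for background.

**(F1)** The period map $\mathcal T\to V\times V$ is a local homeomorphism. Cylinders persist under small deformations, with areas locally bounded below. A surface with rational periods is square-tiled. In particular it decomposes into horizontal cylinders with rational moduli, and likewise into vertical ones.

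**(F2)** The group $\Gamma$ preserves a lattice in $V$, and hence Lebesgue measure. It acts properly discontinuously on $\mathcal T$. Thus for compact $L\subset\mathcal T$ there is $\kappa(L)$ such that
$$\#\{\gamma\in\Gamma:\gamma^*p\in L\}\le\kappa(L)\qquad\text{for all }p\in\mathcal T.$$

**(F3)** Lebesgue measure $\operatorname{vol}$ in period coordinates induces an $SL_2(\mathbb R)$-invariant measure $\mu$ on $\mathcal T/\Gamma$. The surfaces of area at most 2 have finite $\mu$-measure [M, V90, MS]. For Borel $E\subset L$, (F2) gives $\operatorname{vol}(E)/\kappa(L)\le\mu(\pi E)\le\operatorname{vol}(E)$.

**(F4)** An affine pseudo-Anosov homeomorphism of a surface is mixing for the flat area [FLP, Exposé 10].

Call a closed curve in $Z\setminus\Sigma$ *essential* if its image in $S$ minus the marked points is neither null-homotopic nor peripheral. Let $\operatorname{sys}(q)$ be the infimum of the flat lengths of essential curves on $q$.

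**Lemma 1.** *Core curves of cylinders are essential. If $K$ is compact in the ambient moduli space, then $\operatorname{sys}$ has a positive lower bound on $\mathcal Q\cap K$.*

*Proof.* A core curve projects to a simple closed regular geodesic on $S$. If this bounds a disc, Gauss–Bonnet shows that the orders of the singularities inside sum to $-2$. So the disc contains at least two poles.

The second claim is local. Given $q_0\in K$, choose small disjoint discs around its zeros and marked points. Outside these discs, the flat metrics of all differentials near $q_0$ are uniformly comparable with that of $q_0$. So a sufficiently short loop lies in a slight enlargement of one of the discs, or in a disc without marked points. It is therefore not essential. ∎

## 3. One thin periodic orbit

**Proposition 2.** *For every $\varepsilon>0$ there is an area one surface $X\in\mathcal T$ such that:*

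1. *$X$ has an affine automorphism $\psi$ that fixes $\Sigma$ pointwise and has derivative $\operatorname{diag}(\lambda,\lambda^{-1})$, with $\lambda>1$;*
2. *$\operatorname{sys}(g_tX)<\varepsilon$ for all $t$;*
3. *$X$ has a cylinder of slope 1 and circumference less than $\varepsilon$.*

*Proof.* **Two independent cylinders.** This step is a simple case of an argument of Wright [W]. Take a surface with rational periods $(x,y)$ and a horizontal core curve $\alpha$. View $\alpha$ as a nonzero rational linear functional on $V$, so that $y\in\ker\alpha$.

By $(*)$, the classes $y'$ for which $\langle\cdot,y'\rangle$ is a multiple of $\alpha$ form a subspace of codimension at least 3. Perturb $y$ rationally within $\ker\alpha$ so that it lies outside this subspace. The cylinder of $\alpha$ persists and stays horizontal. If the horizontal cylinders now have cores $\alpha_i$ and heights $h_i$, then
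$$\langle v,y\rangle=\sum_i h_i\,v(\alpha_i)\qquad(v\in V).$$
Hence some $\beta=\alpha_i$ is not a multiple of $\alpha$.

**Making both short.** Perturb $y$ rationally within $\ker\alpha$ again, so that $y(\beta)$ is nonzero and very small. The holonomies of $\alpha$ and $\beta$ then have arbitrarily small nonzero determinant. Orient $\beta$ so that it is positive, and apply the rational matrix taking the two holonomies to $e_1,e_2$. The resulting surface has rational periods and arbitrarily large area.

Rescaling gives an area one surface $Y$ on which $\alpha$ is horizontal, $\beta$ is vertical, and both are shorter than $\varepsilon$. All horizontal and vertical cylinders of $Y$ have rational moduli.

**Thurston's construction** [T]. For a suitable integer $d>0$, the matrices $U=\begin{pmatrix}1&d\\0&1\end{pmatrix}$ and $U^{\mathsf T}$ are the derivatives of affine multitwists in the horizontal and vertical cylinders of $Y$. Their composition $\psi$ fixes $\Sigma$ and has derivative $A=UU^{\mathsf T}$.

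The matrix $A$ is symmetric, positive definite and entrywise positive. So $A=\rho^{-1}\operatorname{diag}(\lambda,\lambda^{-1})\rho$, where $\lambda>1$ and $\rho$ is a rotation by an angle in $(-\pi/2,0)$. The surfaces $\rho A^tY$ with $|t|\le1/2$ therefore cover a periodic Teichmüller orbit. Now
$$|A^{1/2}e_2|=|U^{\mathsf T}e_2|=1,\qquad |A^{-1/2}e_1|=|U^{-1}e_1|=1.$$
The functions $t\mapsto|A^te_i|^2$ are convex. Hence $\beta$ is shorter than $\varepsilon$ for $0\le t\le1/2$, and $\alpha$ is shorter than $\varepsilon$ for $-1/2\le t\le0$. Thus every point of the orbit satisfies (1) and (2).

On $\rho Y$ the cylinder of $\beta$ has positive slope. Flow until its slope is 1, which minimizes its length, and call the result $X$. ∎

## 4. Coordinates near $X$

Fix $\varepsilon$, $X$, $\psi$ and $\lambda$ as in Proposition 2. From now on, $\alpha$ denotes the core of the cylinder in (3), $dx$ and $dy$ are the coordinate forms of $X$, and $x,y\in V$ are their classes. Thus $x(\alpha)=y(\alpha)$ and $\langle x,y\rangle=1$.

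A *form* will mean a 1-form $\xi=\xi_1dx+\xi_2dy$ that is constant on the pieces of some finite polygonal subdivision of $X$ and is locally the differential of a continuous function. Put $\|\xi\|=\sup(|\xi_1|+|\xi_2|)$. Pointwise conditions are imposed on every piece.

**Lemma 3.** *A pair of forms $(\xi,\eta)$ with $\xi_1>|\xi_2|$ and $\eta_2>|\eta_1|$ defines a point of $\mathcal T$ with periods $([\xi],[\eta])$. Two such pairs with the same periods define the same point.*

*Proof.* These pairs form a convex set containing $(dx,dy)$, and each satisfies $\xi\wedge\eta>0$. Triangulate $X$ so that $\xi$ and $\eta$ are constant on each triangle. Replace each triangle by its image under the linear map $(\xi,\eta)$. The new triangles glue by translations.

Along the segment from $(dx,dy)$ to $(\xi,\eta)$, the triangles stay nondegenerate and vary continuously. The cone angles are multiples of $2\pi$, so they stay constant. We therefore get a path in $\mathcal T$ starting at $X$.

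Likewise, the segment between two pairs with equal periods gives a path in $\mathcal T$ with constant periods. By (F1) this path is constant. ∎

Put $P_k=\lambda^{-k}(\psi^k)^*$ and $P_k'=\lambda^{-k}(\psi^{-k})^*$. On forms,
$$P_k\xi=(\xi_1\circ\psi^k)\,dx+\lambda^{-2k}(\xi_2\circ\psi^k)\,dy,\tag{1}$$
and symmetrically for $P_k'$. The next fact is well known.

**Lemma 4.** *As $k\to\infty$, we have $P_kv\to\langle v,y\rangle x$ and $P_k'v\to\langle x,v\rangle y$, uniformly on bounded subsets of $V$.*

*Proof.* By (1) and (F4), $\langle P_kv,w\rangle\to\langle v,y\rangle\langle x,w\rangle$ for all $v,w$. So $P_k\to0$ on $H/V_0$, where $H$ is the invariant hyperplane $\langle\cdot,y\rangle=0$. On $V_0$ the map $\psi^*$ is the identity, because $\psi$ fixes $\Sigma$. Hence all eigenvalues of $\psi^*|_H$ have modulus less than $\lambda$. Since $V=\mathbb Rx\oplus H$ and $P_kx=x$, the first limit follows. The second is symmetric. ∎

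Choose forms $\theta_v$ representing the classes $v\in V$, depending linearly on $v$, with $\theta_x=dx$ and $\theta_y=dy$. Put $\|v\|=\|\theta_v\|$. For $0<\delta\le1/8$, let $D_x$ and $D_y$ be the closed $\delta$-balls about $x$ and $y$.

For $(v,w)\in D_x\times D_y$, let $q(v,w)\in\mathcal T$ be the surface defined by $(\theta_v,\theta_w)$. These surfaces form a compact set $B$. The derivative of the identity map $X\to q(v,w)$ is entrywise within $\delta$ of $I$. So this map is 2-bi-Lipschitz, and $q(v,w)$ has area in $[1/2,2]$. Let $\hat q(v,w)$ be its rescaling to area one.

The unipotent flow fixing the direction of $\alpha$ is
$$u_s=I+sM,\qquad M=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.$$
Fix $\delta$ and $a_0>0$ so small that:

* on every surface in $B$, the curve $\alpha$ is the core of a cylinder of area at least $a_0$ and circumference less than $\varepsilon$;
* $A_2^{-1}MA_1$ is entrywise within $1/4$ of $M$ whenever $A_1$ and $A_2$ are entrywise within $\delta$ of $I$.

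Constants below may depend on all these choices, unless they are called absolute.

## 5. Many shears

For $s\ge1$, an *$s$-shear* is a piecewise affine homeomorphism $f$ of $X$, representing an element of $\Gamma$, such that:

**(S1)** everywhere, $s^{-1}Df$ is entrywise within $1/2$ of $M$, and $s^{-1}D(f^{-1})$ is entrywise within $1/2$ of $-M$;

**(S2)** for some essential curve $\sigma$, both $\sigma$ and $f(\sigma)$ have length at most $6\varepsilon$ on $X$.

**Proposition 5.** *There are $c,J>0$ such that, for every large $T$, there exist $s\in[T/J,T]$ and at least $cT^{h-1}$ pairwise non-isotopic $s$-shears.*

*Proof.* **A measure bound.** We use Veech's argument for the Siegel–Veech formula [V98]. For Borel $P\subset\mathbb R^2\setminus\{0\}$, count on each surface the oriented cylinders of area at least $a_0$ with holonomy in $P$. Let $\nu(P)$ be the $\mu$-integral of this count over surfaces of area at most 2. Then $\nu$ is an $SL_2(\mathbb R)$-invariant measure.

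Cylinders of area at least $a_0$ and circumference less than $\sqrt{a_0}$ have height greater than $\sqrt{a_0}$. They cannot cross each other, so each surface has at most $2/a_0$ of them. By (F3), $\nu$ is finite on a punctured disc. Since $SL_2(\mathbb R)$ acts transitively on $\mathbb R^2\setminus\{0\}$, the measure $\nu$ is locally finite, and hence a constant multiple of Lebesgue measure.

**Pigeonhole.** Let
$$E=\{q(v,w)\in B:\ |v(\alpha)-w(\alpha)|\le\varepsilon/T\}.$$
This is a slab through the centre of $B$, so $\mu(\pi E)\ge c_1/T$ for large $T$.

For $q\in E$ and $0\le s\le T$, the holonomy $(z_1,z_2)$ of $\alpha$ on $u_sq$ has length less than $3\varepsilon$ and satisfies $|z_1-z_2|\le\varepsilon/T$. These conditions define a region of area $O(1/T)$. By the measure bound, all the sets $\pi(u_sE)$ with $0\le s\le T$ lie in a single set of measure at most $C_1/T$.

Fix an integer $J\ge2C_1/c_1$ and put $W_i=\pi(u_{iT/J}E)$ for $1\le i\le J$. Then
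$$\sum_{i<j}\mu(W_i\cap W_j)\ \ge\ \sum_i\mu(W_i)-\mu\Big(\bigcup_iW_i\Big)\ \ge\ C_1/T.$$
Choose $i<j$ with $\mu(W_i\cap W_j)\ge C_1/(J^2T)$, and let $s=(j-i)T/J$. By invariance of $\mu$,
$$\operatorname{vol}\{q\in E:\ u_sq\in\gamma^*B\text{ for some }\gamma\in\Gamma\}\ \ge\ \frac{C_1}{J^2T}.\tag{2}$$

**The contribution of one $\gamma$.** If $u_sq(v,w)\in\gamma^*B$, then
$$(1+s)v-sw\in\gamma^*D_x.$$
For fixed $v$, this confines $w$ to a set of volume $s^{-h}\operatorname{vol}(D_x)$, because $\gamma^*$ preserves volume on $V$. So each $\gamma$ contributes at most $s^{-h}\operatorname{vol}(D_x)^2$ to (2). Since $s\ge T/J$, at least $cT^{h-1}$ different elements $\gamma$ contribute.

**Each contributing $\gamma$ contains an $s$-shear.** Write $u_sq=\gamma^*q'$ with $q\in E$ and $q'\in B$. Then $\gamma$ is represented by an affine map $f:q\to q'$ with derivative $u_s$. As a map of $X$, it is piecewise affine with derivative $A_2^{-1}u_sA_1$, where $A_1$ and $A_2$ are within $\delta$ of $I$. Since $u_s^{\pm1}=I\pm sM$, (S1) holds for large $T$.

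Let $\sigma$ be a straight core curve of the cylinder of $\alpha$ on $q$. It is essential and shorter than $\varepsilon$ on $q$. Its image $f(\sigma)$ is shorter than $3\varepsilon$ on $q'$. The bi-Lipschitz bound gives (S2). ∎

## 6. From shears to thin orbit segments

**Proposition 6.** *There are an integer $k\ge1$ and an absolute constant $C_0$ with the following property. Let $f$ be an $s$-shear, and put $F=\psi^kf\psi^k$ and $\Lambda=s\lambda^{2k}$. There are continuous maps $\Phi:D_x\to D_x$ and $\Psi:D_y\to D_y$ such that, for every $(v,w)\in D_x\times D_y$,*
$$g_\tau\,\hat q(\Phi v,w)=F^*\hat q(v,\Psi w)\quad\text{for some }\tau\text{ with }\Lambda/4\le e^\tau\le2\Lambda.\tag{3}$$
*Moreover, for $0\le t\le\tau$,*
$$\operatorname{sys}\big(g_t\hat q(\Phi v,w)\big)\le C_0\,\varepsilon\,\min\big\{1,\ \lambda^k(e^{-t}+e^{t-\tau})\big\}.\tag{4}$$

*Proof.* **The maps.** Define
$$\xi=\Lambda^{-1}F^*\theta_v,\qquad\eta=\Lambda^{-1}(F^{-1})^*\theta_w.$$
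Then $\xi=P_k\zeta$, where $\zeta=s^{-1}f^*P_k\theta_v$. By (1), $\|P_k\theta_v-dx\|\le1/8$. So (S1) gives $1/4\le\zeta_1\le2$ and $|\zeta_2|\le2$. Applying (1) again, and treating $\eta$ symmetrically, we get
$$\tfrac14\le\xi_1,\eta_2\le2,\qquad|\xi_2|,|\eta_1|\le2\lambda^{-2k}.\tag{5}$$
The mean values $a=\int\xi_1\,dx\,dy$ and $b=\int\eta_2\,dx\,dy$ lie in $[1/4,2]$. Set
$$\Phi v=[\xi]/a,\qquad\Psi w=[\eta]/b.$$
These depend continuously on $v$ and $w$ respectively.

Since $\|\zeta\|\le4$, the periods of $\zeta$ along a fixed basis of paths are bounded independently of $f$, $s$, $k$ and $v$. Also $\langle[\zeta],y\rangle=a$, because $\psi$ preserves area. By Lemma 4, we can choose $k$ independently of $f$, $s$ and $v$ so that $\|[\xi]-ax\|\le\delta/4$. Then $\Phi v\in D_x$. In the same way we arrange that $\Psi w\in D_y$. We also require $\lambda^{2k}>8$.

**The segment.** By (5) and Lemma 3, the pair $(\xi/a,\theta_w)$ represents $q(\Phi v,w)$, and the pair $(\theta_v,\eta/b)$ represents $q(v,\Psi w)$. By the definition of $\xi$ and $\eta$,
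$$F^*(\theta_v,\eta/b)=\big(\Lambda a\cdot\xi/a,\ (\Lambda b)^{-1}\theta_w\big).$$
Rescaling to area one gives (3), with $e^\tau=\Lambda\sqrt{ab}$.

**Thinness.** Write $\lesssim$ for inequality up to an absolute factor. In the representation $(\xi/a,\theta_w)$, the length element of $g_t\hat q(\Phi v,w)$ is $\lesssim e^t|\xi|+e^{-t}|\theta_w|$.

Take $\sigma$ from (S2) and put $\sigma'=\psi^{-k}\sigma$. Both $\sigma'$ and $F\sigma'=\psi^kf\sigma$ have length at most $6\varepsilon\lambda^k$ on $X$. Hence
$$\int_{\sigma'}|\theta_w|\lesssim\varepsilon\lambda^k,\qquad\int_{\sigma'}|\xi|=\Lambda^{-1}\int_{F\sigma'}|\theta_v|\lesssim\varepsilon\lambda^ke^{-\tau}.$$
Since $\sigma'$ is essential, this proves the second bound in (4). It also proves the first bound when $t$ and $\tau-t$ are both at least $k\log\lambda$.

If $0\le t\le k\log\lambda$, then $e^t\lambda^{-2k}\le e^{-t}$, so (5) gives
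$$e^t|\xi|+e^{-t}|\theta_w|\lesssim e^t|dx|+e^{-t}|dy|.$$
The systole is therefore $\lesssim\operatorname{sys}(g_tX)<\varepsilon$.

Finally, suppose $t'=\tau-t$ lies in $[0,k\log\lambda]$. By (3), the systole equals that of $g_{-t'}\hat q(v,\Psi w)$. By (5), the length element of this surface is
$$\lesssim e^{-t'}|\theta_v|+e^{t'}|\eta|\lesssim e^{-t'}|dx|+e^{t'}|dy|.$$
So the systole is $\lesssim\operatorname{sys}(g_{-t'}X)<\varepsilon$. ∎

## 7. Proof of Theorem A

Since $C_0$ is absolute, Lemma 1 lets us choose $\varepsilon$ at the outset so that $\operatorname{sys}>C_0\varepsilon$ on $\mathcal Q\cap K$. All the segments of Proposition 6 then avoid $K$.

For large $R$, apply Proposition 5 with $T=e^R/(2\lambda^{2k})$. We obtain a set $\mathcal F_R\subset\Gamma$ of elements $F=\psi^kf\psi^k$ with
$$\#\mathcal F_R\ge c_2e^{(h-1)R}.\tag{6}$$
All the associated times in (3) satisfy $R-C\le\tau\le R$, where $C=\log(8J)$.

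For $F\in\mathcal F_R$, Brouwer's theorem gives fixed points $v=\Phi v$ and $w=\Psi w$. The surface $q_F=\hat q(v,w)$ satisfies $g_\tau q_F=F^*q_F$. So it projects to a periodic orbit in $\mathcal Q\setminus K$ of length at most $R$.

It remains to bound the number of $F$ that give the same orbit $O$. Consider the compact set
$$L=\{g_t\hat q(v,w):\ -1\le t\le C,\ v\in D_x,\ w\in D_y\},$$
and put $\kappa=\kappa(L)$. Fix $z\in O$. If $F$ gives $O$, then for some $r\in[0,1)$ the point $p=g_{-r}q_F\in L$ projects to one of $z,g_1z,\dots,g_{\lfloor R\rfloor}z$. By (F2), there are at most $\kappa(R+1)$ possibilities for $p$. Given $p$, there are at most $\kappa$ possibilities for $F$, because
$$(F^{-1})^*g_Rp=g_{R-r-\tau}\,q_F\in L.$$
Therefore
$$n_{\mathcal Q\setminus K}(R)\ \ge\ \frac{c_2\,e^{(h-1)R}}{\kappa^2(R+1)}$$
for all large $R$. ∎

## 8. Proof of Theorem B

We concatenate segments of varying lengths. The resulting gain is analogous to the critical exponent gap of Dal'bo, Otal and Peigné [DOP]. Keep the notation of §7. Let $N$ be a large integer and let $m\ge1$. Constants in this section do not depend on $N$ or $m$.

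A *word* is a sequence $(j_i,F_i)_{1\le i\le2m}$, where the $j_i\in[N/3,2N/3]$ are integers with
$$j_1+j_2=j_3+j_4=\dots=j_{2m-1}+j_{2m}=N,$$
and $F_i\in\mathcal F_{j_i}$. By (6), there are at least $(c_3Ne^{(h-1)N})^m$ words.

**Each word gives an orbit.** Let $\Phi_i,\Psi_i$ be the maps of Proposition 6 for the $i$-th letter. Apply Brouwer's theorem to $\Phi_1\circ\dots\circ\Phi_{2m}$ and to $\Psi_{2m}\circ\dots\circ\Psi_1$. This gives sequences $v_i,w_i$, indexed modulo $2m$, with $v_{i-1}=\Phi_iv_i$ and $w_i=\Psi_iw_{i-1}$.

Put $q_i=\hat q(v_i,w_i)$. By (3), $g_{\tau_i}q_{i-1}=F_i^*q_i$, with $j_i-C\le\tau_i\le j_i$. Hence
$$g_{t_i}q_0=G_i^*q_i,\qquad\text{where }t_i=\tau_1+\dots+\tau_i,\quad G_i=F_i\circ\dots\circ F_1.$$
Since $q_{2m}=q_0$, we get a periodic orbit in $\mathcal Q\setminus K$ of length at most $mN$.

**Few words give the same orbit.** Fix the orbit. As in §7, for a suitable $r\in[0,1)$ the point $p=g_{-r}q_0$ is one of at most $\kappa(mN+1)$ points. Fix $p$, and call an integer $l\ge0$ a *return time* if $\pi(g_lp)\in\pi(L)$. The integers $l_i=\lfloor r+t_i\rfloor$ form a strictly increasing sequence of return times, since
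$$(G_i^{-1})^*g_{l_i}p\in L.\tag{7}$$

By Lemma 1, the systole is bounded below on $L$. By the second bound in (4), a return time during any of the $2m$ segments lies within bounded distance of an end of that segment. So the $l_i$ are among the first $C_2m$ return times of $p$. This leaves at most $2^{C_2m}$ choices for the sequence $(l_i)$.

Given this sequence, (7) leaves at most $\kappa$ choices for each $G_i$, and the $G_i$ determine the $F_i$. There are also boundedly many choices for each $j_i=l_i-l_{i-1}+O(1)$, where $l_0=0$. Thus each orbit comes from at most $(mN+1)C_3^m$ words.

Now fix $N$ so large that $c_3N\ge2C_3$. For every $m$,
$$n_{\mathcal Q\setminus K}(mN)\ \ge\ \frac{2^m\,e^{(h-1)mN}}{mN+1}.$$
Since $n_{\mathcal Q\setminus K}$ is nondecreasing, its lower exponential growth rate is at least $h-1+(\log2)/N$. ∎
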